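\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\num}[2]{\bigskip\noindent(#1) {\bf #2}\quad}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}

\title{Euler--Mellin integrals with variable exponents\\ and o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an o-minimal expansion of $\RR_{\rm an,exp}$ in which the Bessel function $K_\nu(x)$ is definable as a function of both variables, for all real $\nu$ and all $x>0$. The same structure defines the Euler--Mellin integrals with positive coefficients, in any dimension, as functions of the coefficients and the exponents together, outside slowly widening neighborhoods of finitely many hyperplanes of exponents. These neighborhoods are not treated in general.
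\end{abstract}

{\bf Contents}\smallskip

1. A quasi-analytic class in one variable

2. Germs in several variables

3. A criterion for o-minimality

4. Laplace integrals along curves

5. Definability of Euler--Mellin integrals
\bigskip

This paper is concerned with the tameness of a parametric integral as a function of its exponents. The integrals in question are
$$I(s,\mathbf c)=\int_{\RR^n}\exp\Bigl(s(u)-\sum_{j=1}^N c_je^{v_j(u)}\Bigr)\,du\,.$$
Here $v_1,\dots,v_N$ are fixed real linear forms spanning the dual of $\RR^n$, the coefficients $c_j$ are positive, and $s$ lies in the interior of the cone generated by the $v_j$. The case $n=N=1$ gives the Gamma function, and the forms $u$, $-u$ give
$$2K_\nu(x)=\int_\RR e^{\nu u-x\cosh u}\,du\,.$$
By the identity $\Gamma(t)p^{-t}=\int_\RR\exp(tu-pe^u)\,du$, an Euler--Mellin integral ([NP], [BFP])
$$\int_{\RR_{>0}^d}\frac{x_1^{s_1}\cdots x_d^{s_d}}{p_1(x)^{t_1}\cdots p_r(x)^{t_r}}\,\frac{dx_1}{x_1}\cdots\frac{dx_d}{x_d}\,,$$
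with polynomials $p_i$ having positive coefficients and $t_i>0$, is such an $I$ divided by $\prod\Gamma(t_i)$. Euclidean Feynman integrals with arbitrary dimension and propagator powers are of this type [LP].

The integrands are definable in $\RR_{\exp}$. It is an open problem whether the integrals of such functions are definable in some o-minimal structure; see the introduction of [CCRS], and [DGS2, \S4.1]. Integrals of globally subanalytic functions are definable in $\RR_{\rm an,exp}$ ([CLR], [CM]), and this remains true when fixed real powers of such functions are allowed [CCRS]. For Feynman integrals as functions of the kinematics see [DGS1]. Antiderivatives in one variable lie in the Pfaffian closure [Sp]. Multisummability gives the Gamma function ([DS], [RSS]) and applies to Bessel functions of a fixed order [BKKP].

These results do not let an unbounded exponent vary together with a degenerating coefficient. As far as we know, the problem was open already for $K_\nu(x)$. Its expansion at $x=0$ acquires a logarithm at every integer $\nu$. Moreover, as $x/\nu\to0$, the singular directions of the large order expansion approach the direction of Borel summation, so that no fixed sector is available.

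We settle this case in Theorem (5.3): {\it there is an o-minimal structure $\cR$, expanding $\RR_{\rm an,exp}$, which defines $K_\nu(x)$ on all of $\RR\times\RR_{>0}$.} For general $n$, let $d(s)$ be the distance from $s$ to the union of the hyperplanes spanned by some of the $v_j$, and let $\exp_l$ be the $l$-th iterate of $\exp$. By Theorem (5.4) and Corollary (5.5), {\it for every $l$ the structure $\cR$ defines $I(s,\mathbf c)$ on the region}
$$d(s)\ge1,\qquad |s|+\sum|\log c_j|\le\exp_l(d(s))\,.$$
Thus the exponents and coefficients may degenerate at many different rates at once. The excluded neighborhoods of the hyperplanes widen only like an iterated logarithm of the size of the parameters. We have not been able to remove them, so for general $v_j$ the result falls short of the whole domain of convergence.
\bigskip

In \S1 we introduce a class of germs in one variable and show that its members are determined by their asymptotic expansions. A germ is described by a chain of increasingly precise, almost holomorphic functions on nested domains. This description is modeled on multisummability as in [MR]. The domains are half-planes in the variables $z^k\log z$, which come from the theory of level $1^+$ for difference equations ([BFI], [Im]), built on ideas of \'Ecalle.

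In \S2 we define germs in several variables by testing them on curves of this class, and we monomialize them by the method of [Za] and [RSW]. As in [LR], a germ is $C^k$ only on a neighborhood that shrinks with $k$.

In \S3 we add the exponential function and construct $\cR$. The proof is a count of valuations in the manner of [W1] and [DM], followed by Lion's theorem [Li]. Nested complex domains and a counting argument are also the method of the preprint [O] on limit cycles; we use none of its results.

The main estimate is in \S4, where we deform the domain of integration and show that Laplace integrals along curves belong to the class of \S1. In \S5 we choose coordinates at the saddle point and deduce the theorems.

Throughout, $C$ and $c$ are positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\sect{\S 1. A quasi-analytic class in one variable}

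We write $\tau=e^{-\zeta}$ and $\zeta=L+i\theta$. All statements concern a half-plane $D_0=\{L>L_*\}$, with $L_*$ as large as necessary. For $k>0$ let
$$D_k=\{\zeta\in D_0\mid k|\theta|+|\arg\zeta|<\pi/2\}\,.$$
These domains decrease with $k$ and contain the large real numbers. Let $E$ be a complex Banach space.

\num{1.1}{Definition.} A function $G:D\to E$ on a domain $D\subset D_0$ is {\it $k$-small} if $\|G\|\le C\exp(-ce^{kL})$. It is {\it holomorphic to order $k$} if there are $C,c>0$ and $M\ge1$ with the following property. Whenever the disc with center $\zeta$ and radius $e^{-ML}$ lies in $D$, there is a holomorphic function $H$ on this disc with $\|G-H\|\le C\exp(-ce^{kL})$ there.

\num{1.2}{Definition.} A germ $F$ of an $E$-valued function at $\tau=0^+$ belongs to $\cQ(E)$ if there are $\kappa>0$ and $K$, with $1/\kappa$ and $K$ positive integers, and functions $F_k:D_k\to E$ for $k=0,\kappa,2\kappa,\dots,K$, such that:
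\smallskip

(i) $F_0$ is bounded and has period $2\pi i$;

(ii) $F_k$ is holomorphic to order $k+\kappa$ for $k<K$, and $F_K$ is holomorphic;

(iii) $F_k-F_{k-\kappa}$ is $k$-small on $D_k$ for $k>0$;

(iv) $F(e^{-L})=F_K(L)$ for real $L$.
\smallskip

We call the $F_k$ the {\it components} of $F$. By repeating components one may increase $K$ and divide $\kappa$ by any positive integer. So finitely many germs can be given the same $\kappa$ and $K$.

\num{1.3}{Proposition.} {\it Let $F\in\cQ(E)$.

(1) $F$ has an asymptotic expansion $\sum a_j\tau^j$, and $F_k=a_0+O(e^{-L})$ for all $k$. If all $a_j$ vanish, then $F_0$ is $\kappa$-small. We write $F(0)=a_0$.

(2) If $F(0)=0$, then $F/\tau\in\cQ(E)$. Hence a bounded germ $G$ with $\tau^NG\in\cQ(E)$ belongs to $\cQ(E)$.

(3) If $\Theta$ is a holomorphic map from a neighborhood of $F(0)$ to a Banach space $E'$, then $\Theta\circ F\in\cQ(E')$.}

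\begin{proof}
Regard $F_0$ as a function on a punctured disc in the $\tau$-plane. Glue its holomorphic approximations by a Whitney partition of unity, whose gradients grow like a power of $1/|\tau|$. We get a bounded smooth function $\tilde F$ such that $\tilde F-F_0$ and $\bar\partial\tilde F$ are $O(\exp(-c|\tau|^{-\kappa}))$. In the Cauchy--Pompeiu formula for $\tilde F$ insert
$$\frac1{\sigma-\tau}=\sum_{j<N}\frac{\tau^j}{\sigma^{j+1}}+\frac{\tau^N}{\sigma^N(\sigma-\tau)}\,.$$
On a smaller disc this gives
$$\Bigl\|\tilde F-\sum_{j<N}a_j\tau^j\Bigr\|\le C^{N+1}N^{N/\kappa}|\tau|^N\,.$$
If all $a_j$ vanish, take $N$ close to a small multiple of $|\tau|^{-\kappa}$. Together with (iii) this proves (1). For (2) use the components $e^\zeta F_k$. For (3) use $\Theta\circ F_k$, noting that $\Theta$ is Lipschitz near $F(0)$.
\end{proof}

The next lemma is a variant of the relative Watson lemma of [MR].

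\num{1.4}{Lemma.} {\it Let $k>0$ and $0<\kappa\le1$, and let $G:D_k\to E$ be $k$-small.

(1) If $G$ is holomorphic to order $k+\kappa$, then it is $(k+\kappa)$-small on $D_{k+\kappa}$.

(2) If $G$ is holomorphic, then $G=0$.}

\begin{proof}
For $0\le b\le1$ let $z_b=\zeta^{1-b}e^{k\zeta}$. On $D_k$ we have $\re z_b\ge0$, and concavity of the cosine gives
$$\re z_b\le2|\zeta|^{-b/2}\re z_{b/2}\,.\eqno{(1.4.a)}$$
On the curved boundary of $D_k$ we have $|\arg z_0|=\pi/2$, and $|\arg\zeta|\le C/L$. Hence, within distance $r$ of this boundary,
$$\re z_b\le C(b+Lr)e^{kL}\,.\eqno{(1.4.b)}$$

(1) Fix a small $a>0$. For large $L_0$ put $A=ae^{\kappa L_0}/L_0$ and $b=e^{-L_0}$. On $D=D_k\cap\{L>L_0\}$ consider
$$G_\eps=G\exp(Az_b-\eps z_{b/2})\qquad(\eps>0).$$
It tends to zero as $L\to\infty$, by (1.4.a). We have $A\re z_b\le2ae^{(k+\kappa)L}$ on $D$, and $A\re z_b\le Cae^{kL}$ within distance $e^{-L}$ of the curved boundary. So, for $a$ small enough, $G_\eps$ is holomorphic to order $k+\kappa$ with constants independent of $L_0$ and $\eps$. Also $\|G_\eps\|\le B:=C\exp(3ae^{(k+\kappa)L_0})$ at all points within distance $e^{-L}$ of $\partial D$.

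We claim that $h=\|G_\eps\|+e^{-L}$ is at most $B+1$. Otherwise the points where $h$ is close to its supremum have bounded $L$ and are at distance more than $e^{-L}$ from $\partial D$. At such a point $\zeta$ take the circle of radius $r=e^{-ML}/2$. The norm of the holomorphic approximation is subharmonic, and the mean of $e^{-L}$ on the circle is at least $e^{-L}(1+r^2/4)$. Therefore
$$\sup h\ge h(\zeta)+r^2e^{-L}/4-C\exp(-ce^{(k+\kappa)L})\,.$$
If $L_0$ is large, the excess over $h(\zeta)$ has a positive lower bound for bounded $L$. This is a contradiction.

Let $\eps\to0$. On $D_{k+\kappa}$, at $L=L_0+\ell$ with $\ell$ fixed, we have $\re z_b\ge cLe^{kL}$ for large $L_0$, with $c$ independent of $\ell$. Hence
$$\|G\|\le C\exp\bigl(ae^{(k+\kappa)L_0}(3-ce^{k\ell})\bigr)$$
there. Choose $\ell$ with $ce^{k\ell}>4$ and let $L_0$ vary.

(2) Fix $L_0$, let $A$ be large, and put $b=a/A$. By (1.4.b) with $r=0$ and the ordinary maximum principle for $G_\eps$, we have
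$$\|G(L)\|\le C\exp\bigl(A(2L_0e^{kL_0}-L^{1-b}e^{kL})\bigr)$$
for real $L>L_0$. Letting $A\to\infty$ gives $G(L)=0$ for large $L$.
\end{proof}

\num{1.5}{Theorem.} {\it A germ in $\cQ(E)$ with zero asymptotic expansion is zero.}

\begin{proof}
By (1.3) and condition (iii), $F_\kappa$ is $\kappa$-small. By (1) of (1.4) and induction, each $F_k$ with $k>0$ is $k$-small. By (2) of (1.4), $F_K=0$.
\end{proof}

\sect{\S 2. Germs in several variables}

We use {\it sector variables} $x=(x_1,\dots,x_m)$ and {\it disc variables} $y=(y_1,\dots,y_n)$. For small $\eta>0$ let
$$S_\eta=\{(x,y)\mid 0<|x_i|<\eta,\ |\arg x_i|<\eta,\ |y_j|<\eta\}\,.$$
From now on $E$ denotes the algebra of bounded holomorphic functions on some polydisc, of arbitrary dimension and radii. By (1.3), $\cQ(E)$ is an algebra.

\num{2.1}{Definition.} A {\it test curve} is a tuple $\gamma=(x(\tau),y(\tau))$ of elements of $\tau\cQ(E)$ such that each $x_i(\tau)$ is either zero or of the form $\tau^kb(\tau)$. Here $k\ge1$ is an integer, $b\in\cQ(E)$, and $b(0)$ is a positive real constant.

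\num{2.2}{Definition.} Let $\cA_{m,n}$ be the set of germs at the origin of functions $f$, holomorphic on some $S_\eta$ and real at real points, such that:
\smallskip

(i) each derivative $\partial^\alpha f$ is bounded on some $S_{\eta'}$, where $\eta'$ may depend on $\alpha$;

(ii) $(\partial^\alpha f)\circ\gamma\in\cQ(E)$ for each $\alpha$, each $E$ and each test curve $\gamma$.
\smallskip

Since $S_{\eta'}$ is convex, (i) implies that every derivative extends continuously to the faces $x_i=0$ near the origin. This gives a meaning to (ii), and shows that $f$ has a Taylor series $\hat f\in\RR[[x,y]]$. We often write $\cA$ for $\cA_{m,n}$.

A {\it substitution} is a tuple $\rho=(\rho_1,\dots,\rho_{m+n})$ of elements of some $\cA_{m',n'}$, all vanishing at the origin, such that for $i\le m$ one has $\rho_i=x'^{\alpha_i}g_i$ with $g_i\in\cA_{m',n'}$ and $g_i(0)>0$.

\num{2.3}{Proposition.} {\it (1) $\cA_{m,n}$ is an algebra containing the real analytic germs. These algebras are stable under differentiation, restriction to faces, and composition with substitutions. An element with $f(0)\ne0$ is a unit.

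(2) If $\hat f=0$, then $f=0$.

(3) If $x^\alpha$ divides $\hat f$, then $f/x^\alpha\in\cA$.

(4) If $f(0)=0$ and $\partial f/\partial y_n(0)\ne0$, the solution $y_n=\phi(x,y')$ of $f=0$, where $y'=(y_1,\dots,y_{n-1})$, belongs to $\cA_{m,n-1}$.}

\begin{proof}
(1) A substitution maps a small $S_{\eta'}$ into any given $S_\eta$, and by (1.3) it takes test curves to test curves. The assertions follow from the chain rule and (3) of (1.3).

(2) Use the curve $x_i=\tau(1+\tau w_i)$, $y_j=\tau w_{m+j}$, with $w$ in a polydisc. By (1.5), $f\circ\gamma=0$. Fixing a small $\tau$, we see that $f$ vanishes on an open set.

(3) We may assume $x^\alpha=x_1$. By (2), $f$ vanishes on $x_1=0$. So $g=f/x_1=\int_0^1\partial_1f(tx_1,x_2,\dots)\,dt$ satisfies (i). If $x_1(\tau)\ne0$, then $(\partial^\beta g)\circ\gamma$ is bounded, and it lies in $\cQ(E)$ after multiplication by a power of $\tau$; thus (2) of (1.3) applies. On the face $x_1=0$ the derivatives of $g$ are constant multiples of derivatives of $f$.

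(4) By Rouch\'e's theorem $\phi$ exists on a small $S_\eta$, is holomorphic, is real at real points, and tends to $0$ at the origin. Its derivatives are polynomials in $1/\partial_{y_n}f$ and the derivatives of $f$, evaluated at $(x,y',\phi)$. So it suffices to show that $\phi\circ\gamma\in\tau\cQ(E)$ for each test curve $\gamma$ in $(x,y')$.

Adjoin a factor $\{|z|<R\}$ to the polydisc, and let $E_1$ be the resulting algebra. Then $G=\tau^{-1}f(\gamma,\tau z)$ lies in $\cQ(E_1)$. We have $G(0)=az+g$, where $a=\partial_{y_n}f(0)$ and $g\in E$ is independent of $R$. Take $R>4\|g/a\|$. For $H\in E_1$ near $G(0)$, the unique zero of $H$ in $|z|<R/2$ is
$$\Theta(H)=\frac1{2\pi i}\oint_{|z|=R/2}z\,\frac{\partial_zH}{H}\,dz\in E\,.$$
The map $\Theta$ is holomorphic, and $\phi\circ\gamma=\tau\Theta(G)$. We conclude by (1.3).
\end{proof}

\num{2.4}{Charts.} Let $\RR^*$ be an ultrapower of $\RR$, and let $\val$ be the valuation whose ring consists of the finite elements. A {\it chart} is a set of variables $(x,y)$ together with a point $\xi$ with infinitesimal coordinates in $\RR^*$, the sector coordinates being positive. Every $f\in\cA$ has a value $f(\xi)$, and the value of a unit has valuation zero. The chart is {\it independent} if the valuations of the sector coordinates are linearly independent over $\QQ$.

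A {\it transformation} to a new chart, with point $\xi'$, is a substitution $\rho$ such that $\rho(\xi')=\xi$ and $d\rho(\xi')$ is injective. We call $f$ {\it normal} if it is zero or a monomial in the sector variables times a unit. Transformations preserve normality.

\num{2.5}{Lemma.} {\it Suppose that the valuations of the $m$ sector coordinates generate a group of rank $r$. Let finitely many Laurent monomials in $x$ with non-negative valuation at $\xi$ be given. Then there is a transformation to an independent chart, with $r$ sector variables $x'$, the old disc variables, and $m-r$ new ones $y'_l$, under which each given monomial takes the form $x'^\alpha\prod(\lambda_l+y_l')^{e_l}$. Here $\alpha\ge0$, $e_l\in\ZZ$ and $\lambda_l\in\RR_{>0}$.}

\begin{proof}
Include the $x_i$ among the given monomials. A finitely generated ordered abelian group has a basis of positive elements in which finitely many prescribed non-negative elements have non-negative coordinates (Perron's algorithm; [Za], [El]). Lift such a basis to Laurent monomials $x'_1,\dots,x'_r$. Complete these to a basis of the group of Laurent monomials by monomials $T_l$ of valuation zero. Write $T_l=\lambda_l+y'_l$, where $\lambda_l$ is the standard part of $T_l(\xi)$.
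\end{proof}

\num{2.6}{Theorem.} {\it Given a chart and finitely many elements of $\cA$, there is a transformation to an independent chart which makes them all normal.}

\begin{proof}
By (2.5) we may start from an independent chart, and it is enough to treat one germ $f$. We use induction on the number $n$ of disc variables, proving also that this number need not increase.

If $n=0$, the monomials of $\hat f$ are multiples of finitely many of them. By (2.5) we can make the one of least valuation divide the others, and we apply (2.3).

Let $n\ge1$, and write the variables as $(x,y',z)$. Write $\hat f=\sum\hat f_iz^i$ with $f_i\in\cA_{m,n-1}$. Finitely many $\hat f_i$ generate the ideal of $\RR[[x,y']]$ generated by all of them. By induction and (2.5), we can make these normal and totally ordered by divisibility, leaving $z$ unchanged. Then either $f=0$, or $f=x^\alpha g$ where $\hat g(0,0,z)$ has finite order $r$. We proceed by induction on $r$, the case $r=0$ being clear.

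Apply (4) of (2.3) to $\partial_z^{r-1}g$ and translate $z$, so that the coefficient $g_{r-1}$ vanishes. Next make $g_0,\dots,g_{r-2}$ normal. If the $z$-coordinate of the point is zero, restrict to $z=0$ and use the induction on $n$. Otherwise change the sign of $z$ if necessary, and regard $z$ as a sector variable. Now
$$\hat g=\sum_{i\in J}M_iU_i\,,\qquad M_i=x^{\alpha_i}z^i\,,$$
where $J\subset\{0,\dots,r\}$, $r\in J$, $r-1\notin J$, and the $U_i$ are formal units. Let $I\subset J$ be the set of indices for which $\val M_i(\xi)$ is least, and let $i_0=\min I$. Apply (2.5) to the ratios $M_i/M_{i_0}$.

If no new disc variable appears, use the induction on $n$. Otherwise there is exactly one, say $z'$, and $\lambda+z'=x^az^e$ with $e\ge1$. By (2.3), $\tilde g=g/M_{i_0}$ belongs to $\cA$. Setting all variables except $z'$ equal to zero in its Taylor series gives $P(\lambda+z')$, where
$$P(T)=\sum_{i\in I}U_i(0)\,T^{(i-i_0)/e}\,.$$
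This is a non-zero polynomial of degree at most $r$. If it vanished to order $r$ at $\lambda$, it would be a multiple of $(T-\lambda)^r$. This would force $e=1$, $i_0=0$ and $r-1\in I$, which is impossible. So the order has dropped.
\end{proof}

\sect{\S 3. A criterion for o-minimality}

\num{3.1}{Definition.} Let $\xi\in(\RR^*)^d$. A {\it basic equation} at $\xi$ is an equation in $X_1,\dots,X_d$, satisfied by $\xi$, of one of the following kinds:
\smallskip

(a) a polynomial equation with real coefficients;

(b) $X_i=\exp X_j$;

(c) $X_i=f(X_{j_1},\dots,X_{j_{m+n}})$, where $f\in\cA_{m,n}$, the $\xi_{j_l}$ are infinitesimal, and the first $m$ of them are positive.

\num{3.2}{Theorem.} {\it If the differentials of finitely many basic equations at $\xi$ have rank $d$, then $\xi\in\RR^d$.}

\begin{proof}
Take a counterexample with the least number $k$ of equations of kind (b). Write these as $h_j=\exp b_j$ for $j=1,\dots,k$.

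We first show that no non-trivial integer combination $\sum n_jb_j$ is finite at $\xi$. Suppose that one is, with standard part $\lambda$ and with $n_1\ne0$. Adjoin unknowns $B,H$ and the equations
$$B=\sum n_jb_j-\lambda,\qquad H=e^B-1,\qquad e^\lambda(1+H)=\prod h_j^{n_j}\,.$$
The second is of kind (c), and the other two are of kind (a) after clearing denominators. The span of their differentials contains $\sum n_j(dh_j/h_j-db_j)$. So we may drop $h_1=\exp b_1$ and keep full rank, contrary to minimality. It follows that the $\val h_j(\xi)$ are linearly independent over $\QQ$.

If $k\ge1$, the real span of the $b_j(\xi)$ contains infinite elements, and only finitely many valuations occur in it. Choose a real combination $b$ of the $b_j$ which is infinite at $\xi$ and has the largest valuation among such combinations.

Put $X_i=x_i$ if $\xi_i$ is a positive infinitesimal, $X_i=\pm1/x_i$ if $\xi_i$ is infinite, and otherwise $X_i=\lambda_i+y_i$ with $\lambda_i$ the standard part of $\xi_i$. This gives a chart. After multiplication by monomials in $x$, the $h_j$, the function $b$, and the equations of kinds (a) and (c) are given by elements of $\cA$. Make these normal by (2.6), and let $d'$ be the number of variables of the new chart.

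A normal germ which vanishes at the point is zero. So the equations of kinds (a) and (c) hold identically on the new chart. Since the transformation has injective differential, the remaining $k$ equations have rank $d'$ on it. Thus $d'\le k$.

If $k=0$, then $d'=0$ and $\xi$ is real. If $k\ge1$, the valuations of $b(\xi)$ and of the $h_j(\xi)$ lie in a group of rank at most $d'\le k$. Hence there are $q_j\in\QQ$ such that
$$\log|b(\xi)|-\sum q_jb_j(\xi)$$
is finite. Then $\sum q_jb_j(\xi)$ is infinite and has larger valuation than $b(\xi)$. This contradicts the choice of $b$.
\end{proof}

\num{3.3}{Definition.} Let $f$ be real analytic on an open set $U\subset\RR^d$, and let $p\in U^*$. We say that $f$ is {\it presentable at $p$} if there are $z\in(\RR^*)^e$ and $e$ basic equations $H(X,Z)=0$ at $(p,z)$, with $\det\partial_ZH(p,z)\ne0$, such that one coordinate of the implicit function $Z(X)$ agrees with $f$ on a ball around $p$. The radius of the ball may be infinitesimal.

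\num{3.4}{Basic properties.} (1) Polynomials, $1/x$, $\exp$, $\log$ and $\sqrt x$ are presentable at all points where they are analytic. Any analytic function on $U$ is presentable at a finite point whose standard part lies in $U$.

(2) Compositions of presentable functions are presentable. Indeed, the union of the systems has a block triangular Jacobian matrix.

(3) Partial derivatives of presentable functions are presentable. Indeed, $\partial Z/\partial X=-(\partial_ZH)^{-1}\partial_XH$, and the entries of $dH$ can be adjoined as new unknowns, because $\cA$ is stable under differentiation.
\bigskip

We use the following theorem of Lion [Li], which rests on Wilkie's theorem of the complement [W2].

\num{3.5}{Theorem [Lion].} {\it For each $d$ let $\cF_d$ be an algebra of real analytic functions on $\RR^d$ containing the polynomials. Suppose that the family is stable under partial differentiation, composition with affine maps, and inversion of nowhere vanishing functions. Suppose that for every $G\in(\cF_d)^d$ and $t\in\RR^d$, the equation $G=t$ has only finitely many solutions with $\det dG\ne0$. Then the expansion of the real field by all these functions is o-minimal.}

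\num{3.6}{Theorem.} {\it Let $\cF_d$ be the set of real analytic functions on $\RR^d$ which are presentable at every point of every ultrapower. The expansion $\cR$ of the real field by all the $\cF_d$ is o-minimal, and it expands $\RR_{\rm an,exp}$.}

\begin{proof}
The stability conditions follow from (3.4). An infinite sequence of distinct non-singular solutions of $G=t$ would define a non-singular solution $p\in(\RR^*)^d\setminus\RR^d$. Combining presentations of the components of $G$ with the equations $G=t$, we would obtain a system contradicting (3.2). So (3.5) applies.

Finally $\exp\in\cF_1$. If $f$ is analytic near $[-1,1]^d$, then its composition with the map $x_i\mapsto x_i/\sqrt{1+x_i^2}$ lies in $\cF_d$. Hence $f|_{[-1,1]^d}$ is definable.
\end{proof}

\sect{\S 4. Laplace integrals along curves}

Put
$$\psi(t)=e^t-1-t,\qquad\omega(t)=\min(|t|,1)\,|e^t-1|\,.$$
For real $t$, we have $\psi(t)\asymp t^2$ on $[-1,1]$, $\psi(t)\asymp e^t$ for $t\ge1$, and $\psi(t)\asymp|t|$ for $t\le-1$. Also $\omega\asymp\psi$ for $t\ge-1$, and $\omega\asymp1$ for $t\le-1$.

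Let $v_1,\dots,v_N$ be real linear forms on $\RR^n$, and let $k_1,\dots,k_N$ be even integers of any sign. We assume that {\it the $v_j$ with $k_j>0$ span the dual space}. Let $\beta_j=\tau^{-k_j}b_j(\tau)$, where $b_j\in\cQ(E)$ and $b_j(0)$ is a positive real constant, and put
$$\Phi(u)=\sum_j\beta_j\psi(v_j(u))\,.$$
Let $P(u,y)$ be holomorphic, with $|P|\le Ce^{C|u|}$, for $y$ near $0$ and for $u$ in one of the following domains:
\smallskip

(A) $\CC^n$;

(B) a tube $|\im u|<c$, in which case we assume that all $k_j>0$.

\num{4.1}{Theorem.} {\it If the entries of $y(\tau)$ lie in $\tau\cQ(E)$, then
$$F(\tau)=\int_{\RR^n}P(u,y(\tau))\,e^{-\Phi(u)}\,du$$
belongs to $\cQ(E)$.}
\bigskip

The proof has three parts.
\smallskip

(1) In (4.2) we deform $\RR^n$ into a contour depending on $\zeta$, one ray of a fan at a time.

(2) In (4.3) and (4.4) we bound $\re\Phi$ from below on a compact part of the contour, whose size depends on $k$, when $\zeta\in D_k$.

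(3) In (4.5) we take the integral over this part as the component $F_k$.
\smallskip

All estimates are uniform on the polydisc of $E$. On $D_k$ we use the $k$-th components of $b_j$ and $y$, so that
$$\beta_j=b_j(0)\,e^{k_j\zeta}\,(1+O(e^{-L}))\,.$$

\num{4.2}{The contour.} Choose a complete simplicial fan in $\RR^n$ such that no $v_j$ takes both signs on any one cone. Fix a generator $e$ of each ray, and put
$$k(e)=\max\{k_j\mid v_j(e)\ne0\}\ge2\,.$$
A point of a cone is written $a=\sum\lambda_ee$ with $\lambda_e\ge0$. In the sum $v_j(a)=\sum\lambda_ev_j(e)$ there is no cancellation.

Choose $\theta_0>0$ with $|k_j|\theta_0\le\pi/8$ for all $j$, and an integer $K\ge\pi/(2\theta_0)$. Then choose small positive numbers $\eta$, $\kappa$, $\delta$, in this order. We also require that $K$ and $\kappa$ can be used in (1.2) for all the $b_j$ and for $y$. Let $\chi(\theta)\in[0,1]$ be an even Lipschitz function, equal to $0$ for $|\theta|\le\theta_0$ and to $1$ for $|\theta|\ge2\theta_0$.

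For each value $m$ of $k(e)$ choose a Lipschitz function $z_m$ on $[-\pi,\pi]$ such that
$$z_m=1-i\eta\chi\theta\ \ (|m\theta|\le\pi/2),\qquad z_m=e^{-im\theta/2}\ \ (|m\theta|\ge\pi),$$
and $\re(e^{im\theta}z_m^2)\ge c$ everywhere. This is possible, since on the first interval $e^{im\theta/2}z_m$ lies in the convex sector $|\arg|<\pi/4$. As $m$ is even, $z_m$ extends with period $2\pi$.

Put $\gamma=(1-\eta)\chi\theta/L$ in case (A), and $\gamma=0$ in case (B). Define
$$\Gamma_\zeta(a)=\sum_e\bigl(z_{k(e)}(\theta)\min(\lambda_e,1)+(1+i\gamma)\max(\lambda_e-1,0)\bigr)\,e\,.$$
This is a Lipschitz map $\RR^n\to\CC^n$, and it is the identity for $\zeta\in D_K$. Finally, for $k\in\kappa\ZZ\cap[0,K]$, put
$$Q(a)=\sum_je^{k_jL}\psi(v_j(a)),\qquad T_k=\delta\exp\bigl(L\min(k+2\kappa,\lfloor k\rfloor+1)\bigr)\,.$$
The function $Q$ is convex. By the spanning assumption,
$$|a|\le1+Ce^{-2L}Q(a)\,.\eqno{(4.2.a)}$$

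For the next two statements, fix $k$, a point $\zeta\in D_k$, and a point $a$ with $Q(a)\le2T_k$. Call a ray {\it inner} if $k(e)>k$, and {\it outer} otherwise. Write $a=a^{\rm in}+a^{\rm out}$ accordingly. For an inner ray we have
$$ce^{k(e)L}\min(\lambda_e^2,1)\le Q(a)\le2\delta e^{k(e)L}\,,$$
so $\lambda_e\le C\sqrt\delta$. In case (B) it follows that $\Gamma_\zeta(a)$ lies in a smaller tube. The constants in the following lemma do not depend on $\delta$.

\num{4.3}{Lemma.} {\it Let $k_j\le k$, and put $t=v_j(a^{\rm out})$ and $v=v_j(\Gamma_\zeta(a^{\rm out}))$. Then}
$$\re(\beta_j\psi(v))\ge
\begin{cases}
ce^{k_jL}\psi(t)-C(1+|t|)&\text{if }k_j<k,\\
ce^{kL}\bigl(\omega(t)+\psi(t)/L\bigr)&\text{if }k_j=k.
\end{cases}$$

\begin{proof}
If there are no outer rays, then $t=v=0$. So let $k\ge2$, and by symmetry let $0\le\theta<\pi/(2k)$. We have $v=t+ih$, where
$$h=\gamma t-(\eta\chi\theta+\gamma)\rho,\qquad\rho=\sum_{e\ \rm outer}\min(\lambda_e,1)\,v_j(e)\,.$$
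The number $\rho$ has the sign of $t$, and $\rho_0\min(|t|,1)\le|\rho|\le C\min(|t|,1)$, where $\rho_0>0$ depends only on the forms and the fan. We take $4\kappa\le\rho_0\eta$. Note that $|\psi(v)|\le C\psi(t)$.

Put $\varphi=k_j\theta$. If $k_j\ge0$, then $0\le\varphi<\pi/2-\arctan(\theta/L)$. Moreover, in this case,
$$\text{either }\cos\varphi\ge1/\sqrt2,\quad\text{or }\ \chi=1,\ \theta\ge2\theta_0,\ \sin\varphi\ge1/\sqrt2\,.\eqno{(4.3.a)}$$
Hence $\cos\varphi\ge c/L$, and $\cos\varphi\ge c$ when $k_j<k$. For $k_j\ge0$ it therefore suffices to prove
$$\re(e^{i\varphi}\psi(v))\ge c\,(\omega(t)+\psi(t)\cos\varphi)\,,\eqno{(4.3.b)}$$
since the right hand side absorbs the error $O(e^{-L})\psi(t)$ coming from $\beta_j$.

{\it Case 1: $k_j\ge0$ and $|t|\le\sqrt L$.} Here $h=-\chi\theta(\eta+o(1))\rho$. So $ht\le0$ and $|h|\le C\eta\min(|t|,1)$. For small $\eta$ we obtain
\begin{align*}
\re\psi(v)&=\psi(t)-e^t(1-\cos h)\ge\psi(t)/2,\\
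-\im\psi(v)&=-h(e^t-1)+O(e^t|h|^3)\ge|h||e^t-1|/2\ge c\chi\theta\,\omega(t).
\end{align*}
Now (4.3.b) follows from (4.3.a).

{\it Case 2: $k_j\ge0$ and $t<-\sqrt L$.} Here $e^v=o(1)$, so
$$\re(e^{i\varphi}\psi(v))=|t|(\cos\varphi-\gamma\sin\varphi)-\cos\varphi+(\eta\chi\theta+\gamma)|\rho|\sin\varphi+o(1)\,.$$
The bound on $\varphi$ gives $(\theta/L)\sin\varphi\le\cos\varphi$. Hence $\cos\varphi-\gamma\sin\varphi\ge\eta\cos\varphi$. By (4.3.a) the expression is at least $c(1+|t|\cos\varphi)$.

{\it Case 3: $t>\sqrt L$, and also $t\ge|k_j|L$ if $k_j<0$.} Here $\psi(v)=e^v(1+o(1))$. From $e^{k_jL}\psi(t)\le2T_k$ we get $t\le(k+2\kappa-k_j)L+C$. Therefore
$$\varphi+h\le(1-\chi)k_j\theta+\chi\,(k\theta-\rho_0\eta\theta/2)+o(1)\le\pi/2-c\,.$$
We used that $|k_j|\theta\le\pi/4$ when $\chi<1$, and $\theta\ge\theta_0$ when $\chi>0$. If $k_j\ge0$, then $\varphi+h\ge-C\eta$. If $k_j<0$, we are in case (A), and
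$$\varphi+h\ge-(1-\chi)|k_j|\theta-C\eta\ge-\pi/4-C\eta\,.$$
In both cases $\re(\beta_j\psi(v))\ge ce^{k_jL}\psi(t)$.

{\it Case 4: $k_j<0$ and $t<|k_j|L$.} Then $e^{k_jL}\psi(t)\le C(1+|t|)$, and the assertion is clear.
\end{proof}

\num{4.4}{Proposition.} {\it We have
$$\re\Phi(\Gamma_\zeta(a))\ge c\bigl(\min(Q(a),e^{kL})+Q(a)/L\bigr)-C\,.$$
If $k$ is not an integer, then $\re\Phi(\Gamma_\zeta(a))\ge cQ(a)-C$.}

\begin{proof}
Put $q=\sum_{e\ \rm inner}e^{k(e)L}\lambda_e^2$.

First let $k_j>k$. Then $v_j$ vanishes on the rays with $k(e)<k_j$. Put $t_j'=\sum_{k(e)=k_j}\lambda_ev_j(e)$. We have
$$v_j(\Gamma_\zeta(a))=z_{k_j}t'_j+o(e^{-k_jL/2}\sqrt q)\,,$$
where the first term is omitted if no ray has $k(e)=k_j$. This number is $O(\sqrt\delta)$, and $\psi(v)=\frac12v^2(1+O(v))$ near $0$. Hence
$$\sum_{k_j>k}\re\bigl(\beta_j\psi(v_j(\Gamma_\zeta(a)))\bigr)\ge c\sum_{k_j>k}e^{k_jL}t_j'^2-(C\sqrt\delta+o(1))\,q\ge cq\,.$$
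The last inequality holds because each inner ray $e$ has an index $j$ with $k_j=k(e)$ and $|t'_j|\ge c\lambda_e$.

Next let $k_j\le k$, with $t=t_j$ and $v$ as in (4.3). The inner rays change $v$ by a number $g$ with $|g|\le C\sqrt\delta$ and $e^{k_jL}|g|^2=o(q)$. We have $|e^v-1|\le C(\sqrt{\omega(t)}+\omega(t))$ and $|e^v|\le C(1+\omega(t))$. So for any $\sigma>0$, if $\delta$ is small enough,
$$|\psi(v+g)-\psi(v)|\le|g||e^v-1|+C|g|^2|e^v|\le\sigma\omega(t)+C_\sigma|g|^2\,.$$
Thus (4.3) remains true for $v+g$, with a smaller $c$ and an error $o(q)$. The same inequality for real arguments shows that
$$Q(a)\le C\Bigl(q+\sum_{k_j\le k}e^{k_jL}\psi(t_j)\Bigr)\,.$$
Add the estimates, use $\omega\ge c\min(\psi,1)$, and absorb the terms $C|t_j|$ by (4.2.a).
\end{proof}

\num{4.5}{Proof of Theorem (4.1).} Let $U_k(\zeta)=\{Q\le T_k\}$ for $k<K$, and let $U_K=\RR^n$. For $\zeta\in D_k$ define
$$F_k(\zeta)=\int_{\Gamma_\zeta(U_k(\zeta))}P\,e^{-\Phi}\,du_1\wedge\dots\wedge du_n\,.$$
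By (4.2.a), the factor $P$ does not affect the bounds for the integrand given by (4.4). We record three facts about the set $\{Q\le2T_k\}$.
\smallskip

(a) The integrand is bounded on its image. It is $k$-small where $Q\ge ce^{kL}$, and $(k+\kappa)$-small where $Q\ge T_k/2$. The last statement holds for integer $k$ because then $T_k=\delta e^{(k+2\kappa)L}$.

(b) The set has diameter at most $e^{CL}$. Hence the volumes of the convex body $U_k$ and of its boundary are at most $e^{CL}$.

(c) The first derivatives of $\Phi$ with respect to $u$, $\zeta$ and the values $b_j$ are at most $e^{CL}$. So, for $M$ large, the bounds in (a) persist when these data and $y$ vary by $O(e^{-ML})$. On this range the integrand has Lipschitz constant at most $e^{CL}$.
\smallskip

We check the conditions of (1.2). For $k<2$ all rays are inner, so all $\lambda_e<1$ and $\gamma$ plays no role. In particular $F_0$ is periodic. It is bounded, since $U_0$ and the integrand are bounded.

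On $D_K$ the contour is real and $|\arg\beta_j|\le\pi/8+o(1)$. Thus $\re\Phi\ge cQ$ on all of $\RR^n$. So $F_K$ is holomorphic, and it agrees with $F$ on the real axis.

To compare $F_k$ and $F_{k-\kappa}$ on $D_k$, note that the two sets of components of $b_j$ and $y$ have $k$-small differences. By (b) and (c), exchanging them on $U_{k-\kappa}$ has a $k$-small effect. What remains is the integral over $U_k\setminus U_{k-\kappa}$, where $Q\ge T_{k-\kappa}\ge\delta e^{kL}$. It is $k$-small by (a), or by the previous paragraph if $k=K$.

Finally let $k<K$, and take a disc in $D_k$ with center $\zeta_0$ and radius $e^{-M\re\zeta_0}$, with $M$ large. In the definition of $F_k$ make three successive changes:
\smallskip

$\bullet$ replace the components of $b_j$ and $y$ by their holomorphic approximations;

$\bullet$ replace $U_k(\zeta)$ by $U_k(\zeta_0)$;

$\bullet$ replace $\Gamma_\zeta$ by $\Gamma_{\zeta_0}$.
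\smallskip

\noindent The result is holomorphic in $\zeta$. The first change is $(k+\kappa)$-small by (b) and (c). The second involves only points with $T_k/2\le Q\le2T_k$. The integrand is a closed form, so by the Stokes formula the third change is an integral over the chain swept out by the image of $\partial U_k(\zeta_0)$. By (a), (b) and (c), these two changes are also $(k+\kappa)$-small. Hence $F_k$ is holomorphic to order $k+\kappa$. \qed

\sect{\S 5. Definability of Euler--Mellin integrals}

Let $v_1,\dots,v_N$ be real linear forms spanning the dual of $\RR^n$. The integrand of $I(s,\mathbf c)$ has a unique maximum $u^*$. Put $\beta_j=c_je^{v_j(u^*)}$, so that $s=\sum\beta_jv_j$. Translation by $u^*$ gives
$$I(s,\mathbf c)=e^{s(u^*)-\sum\beta_j}\,Z(\beta),\qquad Z(\beta)=\int_{\RR^n}\exp\Bigl(-\sum_j\beta_j\psi(v_j(u))\Bigr)du\,.\eqno{(5.a)}$$
The maps $u^*$ and $\beta$ are definable in $\RR_{\exp}$, and $Z$ is analytic on $\RR_{>0}^N$.

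\num{5.1}{Definition.} A point $\beta\in(\RR^*_{>0})^N$ is {\it non-resonant} if one of the following holds:
\smallskip

(A) the $v_j$ with $\beta_j$ infinite span the dual space;

(B) no $\beta_j$ is infinitesimal.

\num{5.2}{Proposition.} {\it The function $Z$ is presentable at every non-resonant point.}

\begin{proof}
{\it Step 1: coordinates.} Number the forms so that $\beta_1\ge\dots\ge\beta_M$ are infinite and the other $\beta_j$ are finite. If $M=0$, we are in case (B) and (1) of (3.4) applies. Let $M\ge1$, and put
$$x_j=(\beta_{j+1}/\beta_j)^{1/2}\ \ (j<M),\qquad x_M=\beta_M^{-1/2},\qquad x_j=\beta_j^{1/2}\ \ (j>M).$$
All these are finite. We regard the infinitesimal ones, which include $x_M$, as sector variables. Each of the others is its positive standard part plus a disc variable. For $j\le M$ put $\eps_j=\beta_j^{-1/2}=x_j\cdots x_M$.

Let $j_1<\dots<j_r$ be the indices $j\le M$ for which $v_j$ is not a combination of the preceding forms. Take coordinates $u_i=v_{j_i}$ for $i\le r$, and complete them by coordinates $u''$. From now on $u=(u_1,\dots,u_r)$. Put $u_i=\eps_{j_i}w_i$. For $j\le M$ the form $v_j$ involves only the $u_i$ with $j_i\le j$. So $v_j=\eps_j\ell_j(w,x)$, where the coefficient of $w_i$ in $\ell_j$ is a constant times $x_{j_i}\cdots x_{j-1}$. Put
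$$R(u,x)=\int\exp\Bigl(-\sum_{j>M}x_j^2\,\psi(v_j(u,u''))\Bigr)du''\,.$$
In case (A) there are no variables $u''$, and no integration is made. In case (B), for $j>M$ and small $h$, we have $\re(x_j^2\psi(t+ih))\ge c|t|-C$ near the base point. Hence in that case $R$ is holomorphic and bounded on a tube $|\im u|<c$, and so are its derivatives on a smaller tube.

With the entire function $\psi_0(t)=\psi(t)/t^2$, define
$$G(w,x)=R(u,x)\exp\Bigl(-\sum_{j\le M}\ell_j^2\,\psi_0(\eps_j\ell_j)\Bigr),\qquad J(x)=\int_{\RR^r}G(w,x)\,dw\,.$$
Then $Z$ is a constant times $\eps_{j_1}\cdots\eps_{j_r}J(x)$. So it suffices to show that $J\in\cA$.

{\it Step 2: bounded derivatives.} For complex $x\in S_\eta$ we integrate over the plane where $u$ is real. On it all the $\psi(v_j)$ are non-negative, and $\re\beta_j\ge|\beta_j|/2$. Differentiating $G$ in $x$, with $w$ fixed, produces polynomials in $w$, $x$ and the derivatives of $\psi_0$ at the $v_j$, and in case (B) also derivatives of $R$. Hence
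$$|\partial_x^\alpha G|\le C(1+|w|)^Ce^{C|u|}\exp\Bigl(-\tfrac12\sum_i|\beta_{j_i}|\psi(u_i)\Bigr)\,.$$
We have $|\beta_{j_i}|\psi(u_i)\ge c(|w_i|-1)$ and $|u|\le C|x_M||w|$. So $|\partial_x^\alpha G|\le Ce^{-c|w|}$ if $\eta$ is small in terms of $\alpha$.

For real $x$ we may therefore differentiate under the integral sign, and pass to the faces by dominated convergence. The resulting formulas persist for complex $x$ by analytic continuation. This proves (i) of (2.2).

{\it Step 3: test curves.} Take a test curve, and consider the face on which exactly its zero sector coordinates vanish. Let $j_0$ be the largest $j\le M$ with $x_j=0$ on this face, or $j_0=0$ if there is none. Call $w_i$ {\it Gaussian} if $j_i\le j_0$.

On the face, $\eps_j=0$ for $j\le j_0$. The corresponding terms of the exponent form the quadratic form $\frac12\sum_{j\le j_0}\ell_j^2$ in the Gaussian variables, which is positive definite at the base point. The Gaussian variables occur neither in $u$ nor in the $\ell_j$ with $j>j_0$. So we can integrate them out of $\partial_x^\alpha G$, and their moments are analytic in $x$ near the base point.

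Return to the variables $u_i$ in the remaining integral. On the face, $\partial^\alpha J$ becomes a finite sum of terms
$$(\text{analytic germ})\cdot(\text{Laurent monomial})\cdot\int P(u,x)\exp\Bigl(-\sum\beta_j\psi(v_j)\Bigr)du\,.$$
The monomials involve only the non-zero $x_j$. The sum in the exponent is over $j_0<j\le M$, and in case (A) also over those $j>M$ with $x_j\ne0$. The function $P$ is of type (A) or (B) of \S4, respectively.

Along the curve, each of these $\beta_j$ has the form required in \S4, with $k_j$ even. For $j_0<j\le M$ we have $k_j>0$, because $x_M$ divides $\eps_j$. These forms span the dual of the remaining space. By (4.1) the integrals lie in $\cQ(E)$; if no variable remains, this follows from (1.3). So $\partial^\alpha J$, restricted to the curve, lies in $\cQ(E)$ after multiplication by a power of $\tau$. It is bounded by Step 2, and (2) of (1.3) completes the proof.
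\end{proof}

\num{5.3}{Theorem.} {\it The function $(\nu,x)\mapsto K_\nu(x)$ on $\RR\times\RR_{>0}$ is definable in the o-minimal structure $\cR$.}

\begin{proof}
We show that it is presentable at every point $(\nu,x)\in\RR^*\times\RR^*_{>0}$. Then $(\nu,r)\mapsto K_\nu(e^r)$ lies in $\cF_2$. Put $\lambda=\sqrt{\nu^2+x^2}$. By (5.a),
$$2K_\nu(x)=\Bigl(\frac{\lambda+\nu}x\Bigr)^\nu e^{-\lambda}\,Z\Bigl(\frac{\lambda+\nu}2,\frac{\lambda-\nu}2\Bigr)\,.$$
If $\lambda$ is infinite, then so is one argument of $Z$. Since $n=1$, condition (A) holds and (5.2) applies. If $\lambda$ is finite and $x$ is not infinitesimal, use (1) of (3.4).

There remains the case where $\nu$ is finite and $x$ is infinitesimal. With the entire function $g(\nu,x)=\sum_j(x/2)^{2j}/(j!\,\Gamma(\nu+j+1))$, we have the classical formula
$$K_\nu(x)=\frac\pi{2\sin\pi\nu}\Bigl((x/2)^{-\nu}g(-\nu,x)-(x/2)^\nu g(\nu,x)\Bigr)\,.$$
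This is a presentation unless $\nu$ is exactly an integer $m$. Since $K_{-\nu}=K_\nu$, we may assume $m\ge0$. Near such a point put $\nu=m+\mu$ and $T=\mu\log(x/2)$. The expression in parentheses is $(x/2)^{-m}H(\mu,T,x)$, where
$$H=e^{-T}g(-m-\mu,x)-e^T(x/2)^{2m}g(m+\mu,x)\,.$$
The function $H$ is entire, and $H(0,0,x)=0$. So $H=\mu H_1+TH_2$ with $H_1,H_2$ entire, and
$$K_\nu(x)=\frac{\pi\mu}{2\sin\pi(m+\mu)}\,(x/2)^{-m}\bigl(H_1+H_2\log(x/2)\bigr)\,.$$
At our point $\mu=T=0$, so this is presentable by (3.4).
\end{proof}

In particular, take any polynomial of bounded degree in $\nu$, $x$ and a fixed finite set of partial derivatives of $K_\nu(x)$. The number of connected components of its zero set is bounded independently of its coefficients.

For the general case, let $\lambda(\beta)$ be the least eigenvalue of the quadratic form $\sum\beta_jv_j^2$. For $l\ge1$ put
$$\Omega_l=\{\beta\in\RR_{>0}^N\mid\beta_j\ge1/\exp_l(\lambda(\beta))\ \text{ for all }j\}\,.$$
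Each orthant $[\eps,\infty)^N$ with $\eps>0$ is contained in some $\Omega_l$.

\num{5.4}{Theorem.} {\it For any spanning forms $v_1,\dots,v_N$ and any $l$, the restriction of $Z$ to $\Omega_l$ is definable in $\cR$.}

\begin{proof}
Let $\mu(\beta)$ be the maximum of $\min_{j\in B}\beta_j$ over the sets $B$ which index a basis. The forms with $\beta_j>\mu$ do not span, so $\lambda\asymp\mu$. Choose $l'$ so large that $\beta_j\ge2/\exp_{l'}(\mu/2)$ on $\Omega_l$. For each basis $B$ define $\phi_B:\RR^{1+N}\to\RR_{>0}^N$ by
$$\phi_B(r,y)_j=\frac1{\exp_{l'}(r^2)}+y_j^2+
\begin{cases}r^2&(j\in B),\\0&(j\notin B).\end{cases}$$
Taking a maximizing $B$ and $r^2=\mu/2$, we see that the images of these maps cover $\Omega_l$.

At a point of an ultrapower, $\phi_B(r,y)$ satisfies (A) if $r$ is infinite, and (B) if $r$ is finite. By (5.2), $Z\circ\phi_B\in\cF_{1+N}$. So the graph of $Z$ over the image of $\phi_B$ is a projection of a definable set.
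\end{proof}

\num{5.5}{Corollary.} {\it For every $l$, the function $I(s,\mathbf c)$ is definable in $\cR$ on the part $X_l$ of its domain where
$$d(s)\ge1,\qquad|s|+\sum|\log c_j|\le\exp_l(d(s))\,.$$
The same holds for the Euler--Mellin integrals with positive coefficients, on the corresponding regions.}

\begin{proof}
The forms with $\beta_j>\mu$ lie in a hyperplane spanned by some of the $v_j$, and $s=\sum\beta_jv_j$. Hence $d(s)\le C\mu\le C\lambda$. So, for each $R$, the part of $X_l$ where $\lambda\le R$ lies in a compact subset of the domain of $I$. The supremum of the $1/\beta_j$ on this part is therefore finite.

As a function of $R$, this supremum is increasing and definable in $\RR_{\exp}$. Every such function is bounded by an iterated exponential [DM]. Thus $\beta(X_l)\subset\Omega_{l'}$ for some $l'$, and we apply (5.a) and (5.4).

The case $n=N=1$ shows that $\Gamma$ is definable on $[1,\infty)$, and hence on $\RR_{>0}$ by its functional equation. This gives the last assertion.
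\end{proof}

\num{5.6}{Remark.} By (3.6), definability of $I$ on its whole domain would follow from presentability of $Z$ at the resonant points. At such a point some $\beta_j$ is infinitesimal while $\lambda$ is finite. The expansion of $Z$ may then contain powers with finite variable exponents, together with divergent series in the large $\beta_j$. For $K_\nu$ the two phenomena do not occur at the same point, which is why (5.3) is complete. We have not treated them together.

\bigskip\bigskip
{\bf References}
\smallskip

[BFP] Berkesch, C., Forsg\aa rd, J., and Passare, M.: Euler--Mellin integrals and $A$-hypergeometric functions, Michigan Math. J. 63 (2014), 101--123.

[BKKP] Binyamini, G., Kiro, A., Kozma, G., and Pila, J.: Counting Bessel zeros and applications, arXiv:2610.28477.

[BFI] Braaksma, B. L. J., Faber, B. F., and Immink, G. K.: Summation of formal solutions of a class of linear difference equations, Pacific J. Math. 195 (2000), 35--65.

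[CCRS] Cluckers, R., Comte, G., Rolin, J.-P., and Servi, T.: Mellin transforms of power-constructible functions, arXiv:2304.04538.

[CM] Cluckers, R. and Miller, D. J.: Stability under integration of sums of products of real globally subanalytic functions and their logarithms, Duke Math. J. 156 (2011), 311--348.

[CLR] Comte, G., Lion, J.-M., and Rolin, J.-P.: Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.

[DGS1] Douglas, M. R., Grimm, T. W., and Schlechter, L.: The tameness of quantum field theory, Part I: Amplitudes, arXiv:2210.10057.

[DGS2] Douglas, M. R., Grimm, T. W., and Schlechter, L.: The tameness of quantum field theory, Part II: Structures and CFTs, arXiv:2302.04275.

[DM] van den Dries, L. and Miller, C.: On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.

[DS] van den Dries, L. and Speissegger, P.: The field of reals with multisummable series and the exponential function, Proc. London Math. Soc. 81 (2000), 513--565.

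[El] Elliott, G. A.: On totally ordered groups, and $K_0$, Lecture Notes in Math. 734, Springer, 1979, 1--49.

[Im] Immink, G. K.: Accelero-summation of the formal solutions of nonlinear difference equations, Ann. Inst. Fourier 61 (2011), 1--51.

[LP] Lee, R. N. and Pomeransky, A. A.: Critical points and number of master integrals, J. High Energy Phys. 11 (2013), 165.

[LR] Le Gal, O. and Rolin, J.-P.: An o-minimal structure which does not admit $C^\infty$ cellular decomposition, Ann. Inst. Fourier 59 (2009), 543--562.

[Li] Lion, J.-M.: Finitude simple et structures o-minimales, J. Symbolic Logic 67 (2002), 1616--1622.

[MR] Malgrange, B. and Ramis, J.-P.: Fonctions multisommables, Ann. Inst. Fourier 42 (1992), 353--368.

[NP] Nilsson, L. and Passare, M.: Mellin transforms of multivariate rational functions, J. Geom. Anal. 23 (2013), 24--46.

[O] OpenAI: Uniform bounds for planar polynomial limit cycles, preprint, 2026.

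[RSS] Rolin, J.-P., Servi, T., and Speissegger, P.: Multisummability for generalized power series, Canad. J. Math. 76 (2024), 458--494.

[RSW] Rolin, J.-P., Speissegger, P., and Wilkie, A. J.: Quasianalytic Denjoy--Carleman classes and o-minimality, J. Amer. Math. Soc. 16 (2003), 751--777.

[Sp] Speissegger, P.: The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math. 508 (1999), 189--211.

[W1] Wilkie, A. J.: Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, J. Amer. Math. Soc. 9 (1996), 1051--1094.

[W2] Wilkie, A. J.: A theorem of the complement and some new o-minimal structures, Selecta Math. 5 (1999), 397--421.

[Za] Zariski, O.: Local uniformization on algebraic varieties, Ann. of Math. 41 (1940), 852--896.

\end{document}
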